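\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\V}{\mathcal V}
\newcommand{\capa}{\operatorname{cap}}
\newcommand{\lr}[1]{\overset{#1}{\longleftrightarrow}}
\newcommand{\nlr}[1]{\overset{#1}{\nleftrightarrow}}

\title{\textbf{\normalsize A SHORT PROOF THAT DISCONNECTION CHARACTERIZES\\ STRONG PERCOLATION}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Duminil-Copin, Goswami, Rodriguez, Severo and Teixeira showed that the vacant set of random interlacements on $\Z^d$, $d\ge3$, is strongly percolative below a level $u$ if and only if a monotone disconnection estimate holds below $u$. We give a short, self-contained proof. Large clusters are glued by means of two observations. First, a connection that has polynomial probability at a slightly higher level can be created by deleting logarithmically many trajectories. Second, even given the occupation field, two distant sites are unlikely to lie on the same trajectory. No bridge construction, conditional decoupling or substitute for finite energy is needed.
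\end{abstract}

\section{Introduction}

Much of what is known about supercritical percolation rests on a local statement, called strong percolation: with overwhelming probability, a large box contains a large cluster, and all its large clusters are linked. For the vacant set of random interlacements \cite{Szn10}, this was first proved at small intensities \cite{Tei11,DRS}. Going further is difficult, because the model has long-range correlations and lacks finite energy.

Duminil-Copin, Goswami, Rodriguez, Severo and Teixeira \cite{DGRST} proved that strong percolation is equivalent to a monotone bound on a disconnection probability. Their theorem is a main input to the sharpness of the phase transition \cite{Sharp}, and through it to the local uniqueness results of \cite{GRS}. We give a new proof, which uses only Harris's inequality, the Mecke formula and classical random walk estimates.

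\subsection{Main result}
Let $\V^u$ be the vacant set at level $u$ on $\Z^d$, $d\ge3$. Distances and diameters refer to the $\ell^\infty$-norm $|\cdot|$. We write $B(x,r)$ for the ball of radius $r$ around $x$, set $B_r=B(0,r)$, and denote the inner vertex boundary by $\partial$. Define
\begin{align*}
\mathrm{Exist}(r,u)&=\{\V^u\cap B_r\text{ has a cluster of diameter at least }r/5\},\\
\mathrm{Unique}(r,u,v)&=\left\{\begin{array}{c}\text{all clusters of $\V^u\cap B_r$ of diameter at least $r/10$}\\ \text{lie in the same cluster of $\V^v\cap B_{2r}$}\end{array}\right\},
\end{align*}
and let $M=M(r)=\exp\{(\log r)^{\gamma_M}\}$.

\begin{theorem}\label{T:main}
Let $d\ge3$, $\gamma_M>1$, $\alpha\in(0,\infty)$ and $u>0$. The following are equivalent.
\begin{itemize}
\item[i)] For all $v\in(0,u)$,
\begin{equation}\label{e:disc}
\liminf_{r\to\infty}\,(M/r)^d\,\P\big[B_r\nlr{\V^v}\partial B_M\big]\le\alpha .
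\end{equation}
\item[ii)] For all $0<v<v'<u$ there is $C<\infty$ such that, for all $r\ge1$,
\begin{equation}\label{e:strong}
\P[\mathrm{Exist}(r,v')]\ge1-Ce^{-r^{1/5}}\quad\text{and}\quad\P[\mathrm{Unique}(r,v',v)]\ge1-Ce^{-r^{1/5}} .
\end{equation}
\end{itemize}
\end{theorem}

This contains \cite[Theorem 1.1]{DGRST}, in which $\alpha$ is small, $\gamma_M$ is large, and an unspecified positive constant stands in place of $1/5$.

\subsection{Proof outline}
The work lies in showing that i) implies ii). We keep the frame of \cite{DGRST}, which goes back to \cite{BT,DGRS}. Under i) there is a scale $L$, larger than every power of $r$, such that clusters of diameter $L$ come within distance $r$ of every site of a box of size $L$. If these clusters are not all connected, each of them comes close to the others in many places, which we call contacts. One must show that lowering the level turns some contact into a connection, and then renormalize.

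In \cite{DGRST} the connection is built conditionally on the clusters. A hierarchical bridge of boxes is laid between them. Its boxes are crossed using the conditional decoupling of \cite{AP}, and its smallest gaps are closed using a sprinkled finite-energy property. A further multiscale argument bounds the number of places where these tools fail. We instead reveal all the trajectories and leave only their labels random. Lowering the level then deletes trajectories independently, and two facts show that this is enough.

The first is that \emph{few deletions suffice}. If a decreasing event has probability $q$ at a slightly higher level, then $O(\log(1/q))$ deletions typically realize it (Lemma~\ref{L:delete}). Two sites at distance $r$ are connected with probability at least $r^{-C}$, so $O(\log r)$ deletions connect them. Since contacts occur at random places, a union bound is needed. We take it over batches of nearby contacts, which share the cost of specifying their location. A given set of $O(\log r)$ trajectories disappears with probability $L^{-o(1)}$, while there is room for a power of $L$ many attempts.

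The second is that \emph{different contacts are blocked by different trajectories}. A priori, one trajectory could run along a cluster and shield it everywhere. However, a trajectory going from $x$ to a distant site $y$ meets many others on its way. Exchanging tails with any one of them puts these visits to $x$ and $y$ on different trajectories, and does not change the occupation field. So, given this field, which determines the clusters, $x$ and $y$ rarely share a trajectory (Lemma~\ref{L:share}).

Several of the ideas have earlier sources. Lemma~\ref{L:delete} is an exponential version of the Hamming distance inequality of Grimmett and Piza \cite{GP}, and rests on the same monotonicity. Their inequality was applied to supercritical Bernoulli percolation in \cite{CMT}. The exchange of tails is Fomin's involution \cite{Fomin}. Counting clusters in shrinking boxes is due to Benjamini and Tassion \cite{BT}. The renormalization is of the kind used in \cite{Szn12,Rath,DPR}. Our gluing estimate is superpolynomial, so an elementary bound (Lemma~\ref{L:decouple}) can replace the sprinkled decoupling inequalities of \cite{Szn12,PT} there.

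\subsection{Organization}
Section~\ref{S:prelim} contains the setup, a two-point estimate and the decoupling bound. Sections~\ref{S:delete} and~\ref{S:switch} establish the two facts above. Section~\ref{S:renorm} reduces Theorem~\ref{T:main} to a gluing estimate, Proposition~\ref{P:glue}, which is proved in Section~\ref{S:glue}.

\section{Preliminaries}\label{S:prelim}

\subsection{Random walks and random interlacements}
A path $w$ is always finite and nearest-neighbor. It has $|w|$ steps, first vertex $w^-$ and last vertex $w^+$. Let $g$ be the Green function of simple random walk. For finite $K$, let $e_K(x)$ be the probability that the walk started at $x\in K$ never returns to $K$, and let $\capa(K)=\sum_{x\in K}e_K(x)$. We use the classical bounds
\begin{equation}\label{e:rw}
\begin{gathered}
g(x,y)\le C(1+|x-y|)^{2-d},\qquad \capa(B_R)\le CR^{d-2},\\
\capa(K)\ge c|K|^{1/3},\qquad e_{B_R}\ge c/R\ \text{ on }\partial B_R .
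\end{gathered}
\end{equation}
See \cite{LL} for the first two. For the third, sum the identity $\sum_y g(x,y)e_K(y)=1$ over $x\in K$ and use $\sum_{x\in K}g(x,y)\le C|K|^{2/d}$. The fourth follows from the gambler's ruin estimate in the direction normal to a face.

Let $\Gamma_K$ be the countable set of paths with both endpoints in $K$. They may leave $K$ in between. Record each interlacement trajectory that hits $K$ from its first to its last visit to $K$, together with its label. By the construction of the model \cite[Section 1]{Szn10}, this gives a Poisson process on $\Gamma_K\times(0,\infty)$ with intensity $\mu_K\otimes ds$, where
\begin{equation}\label{e:mu}
\mu_K(w)=e_K(w^-)\,(2d)^{-|w|}\,e_K(w^+).
\end{equation}
The paths meeting a set $K'\subset K$ have total mass $\capa(K')$. The set $\V^s\cap K$ consists of the sites of $K$ visited by no path with label at most $s$. The total number $\ell^s_x$ of visits to $x\in K$ by these paths is a sum of a Poisson number of independent geometric variables, and so has an exponential tail. The law of $\V^s$ is invariant under lattice symmetries.

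We need two facts about a Poisson process $\omega$ with finite intensity $\nu$ on a countable set; see \cite[Chapters 4 and 20]{LP}. Repeated points are treated as distinct, and $|\omega|$ is the number of points. \emph{Harris's inequality} says that square-integrable functions of $\omega$ that are both increasing, or both decreasing, are positively correlated. The \emph{Mecke formula} says that, for $F\ge0$,
\[
\E\sum_{\substack{w_1,\dots,w_h\in\omega\\ \text{distinct}}}F(w_1,\dots,w_h;\omega)
=\sum_{w_1,\dots,w_h}\nu(w_1)\cdots\nu(w_h)\,\E F\big(w_1,\dots,w_h;\omega+\textstyle\sum_l\delta_{w_l}\big).
\]

\subsection{Scales and a two-point estimate}\label{S:scales}
Except in the proof that ii) implies i), we fix levels $0<v<v'<\bar v$ and assume that \eqref{e:disc} holds at level $\bar v$. Fix also $\beta\in(1,\gamma_M)$. Constants $c,C$ may depend on these parameters and on $d$, but not on $r$. Set
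\[
L=\lfloor\exp\{(\log r)^\beta\}\rfloor,\qquad n=\lceil(\log L)^2\rceil,\qquad\Lambda=B_{6L}.
\]
For large $r$ we have $2L\le M$ and $(\alpha+1)(r/M)^d\le1/M$. Hence there are arbitrarily large integers $r$ with
\begin{equation}\label{e:hyp}
\P\big[B_r\nlr{\V^{\bar v}}\partial B_{2L}\big]\le1/M(r).
\end{equation}
We consider only such $r$, always assumed large, and asymptotic notation refers to $r\to\infty$ along them. Note that $n=r^{o(1)}$ and $r=L^{o(1)}$. A quantity is \emph{negligible} if it is $O(L^{-\kappa})$ for every $\kappa$. Each of $1/M$, $e^{-cn}$ and $e^{-r^c}$ is negligible.

We write $\Gamma=\Gamma_\Lambda$ and $\mu=\mu_\Lambda$. Let $\omega^s$ be the process of paths in $\Gamma$ with label at most $s$, with their labels forgotten. It is Poisson with intensity $s\mu$.

The next lemma is a standard reflection argument; compare \cite{Cerf} and \cite[Lemma 3.4]{DGRS}.

\begin{lemma}\label{L:twopoint}
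If $|x-y|\le3r$, then $x$ and $y$ are connected in $\V^{\bar v}\cap B(x,5r)$ with probability at least $r^{-C}$.
\end{lemma}

\begin{proof}
All connections are in $\V^{\bar v}$. Let $1\le t\le2r$ be an integer. By \eqref{e:hyp}, a union bound and translation invariance, $0$ is connected to $\partial B_t$ with probability at least $cr^{-d}$. By another union bound and symmetry, some $b\in\partial B_t$ with first coordinate $t$ is connected to $0$ inside $B_t$ with probability at least $cr^{-2d}$. Reflect in the face of $B_t$ on which the first coordinate is $t$, and apply Harris's inequality. This shows that $0$ and $2te_1$ are connected inside $B_t\cup B(2te_1,t)$ with probability at least $cr^{-4d}$.

Choose $y'\in x+2\Z^d$ with $|y'-y|\le1$ and $|y'-x|\le3r$. Changing one coordinate at a time, at most $d$ connections of the above kind join $x$ to $y'$ inside $B(x,5r)$. Require in addition that $B(y,1)$ be vacant, and apply Harris's inequality again.
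\end{proof}

\subsection{Decoupling distant boxes}
The following bound concerns boxes that are very far apart. It needs neither monotonicity nor sprinkling, and is used only in Section~\ref{S:renorm}.

\begin{lemma}\label{L:decouple}
Let $E$ be an event determined by $(\V^v\cap\Lambda,\V^{v'}\cap\Lambda)$, and let $E_x$ be its translate by $x$. If the distinct sites $x_1,\dots,x_m$ satisfy $\sum_{j\ne i}|x_i-x_j|^{-1}\le L^{-3d}$ for every $i$, then
\[
\P[E_{x_1}\cap\dots\cap E_{x_m}]\le(6q)^m,\qquad\text{where }q=\P[E]+e^{-L}.
\]
\end{lemma}

\begin{proof}
Let $K_i=x_i+\Lambda$ and $K=\bigcup_iK_i$. Discard the trajectories with label above $v'$, and replace each remaining label by a \emph{type}, which records whether it exceeds $v$. Let $\omega_i$ be the resulting Poisson process of typed paths in $\Gamma_{K_i}$. Call its intensity $\nu_i$ and its total mass $\lambda$, so that $\lambda\le CL^{d-2}$. We regard $E_{x_i}$ as a set of configurations of typed paths.

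The \emph{itinerary} $(i_1,\dots,i_h)$ of a path in $\Gamma_K$ lists the boxes it visits, in order, with consecutive repetitions merged. Its $l$-th \emph{passage} $w_l\in\Gamma_{K_{i_l}}$ is the piece between the first and the last of the visits to $K_{i_l}$ merged in this way. Passages inherit the type of the path. Call the path a \emph{traveller} if $h\ge2$. The travellers with a given itinerary and given typed passages have total intensity at most
\begin{equation}\label{e:travel}
\prod_{l=1}^h\nu_{i_l}(w_l)\prod_{l=1}^{h-1}\varepsilon_{i_l,i_{l+1}},\qquad\text{where }\varepsilon_{i,j}=\frac{CL^2}{|x_i-x_j|}.
\end{equation}
To see this, use \eqref{e:mu} and \eqref{e:rw}. At the two ends of the path, $e_K\le e_{K_i}$ on $K_i$. Summing over the piece between two successive passages gives at most $g(w_l^+,w_{l+1}^-)\le C/|x_{i_l}-x_{i_{l+1}}|$. The factor $e_{K_{i_l}}(w_l^+)\,e_{K_{i_{l+1}}}(w_{l+1}^-)$, which has to be inserted there, is at least $c/L^2$. The weights $v$ and $v'-v$ of the two types only affect $C$.

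Let $\omega_i^\circ$ be the part of $\omega_i$ that comes from trajectories visiting no other box. The processes $\omega^\circ_i$ are independent of each other and of the travellers. Hence
\begin{equation}\label{e:product}
\P\Big[\bigcap_iE_{x_i}\Big]=\E\prod_if_i(\xi_i),\qquad\text{where }f_i(\xi)=\P[\omega_i^\circ+\xi\in E_{x_i}]
\end{equation}
and $\xi_i$ collects the passages of the travellers through $K_i$. The trajectories visiting both $K_i$ and $K_j$ have intensity at most $C\capa(\Lambda)^2/|x_i-x_j|$. So with probability at least $1/2$, independently of $\omega_i^\circ$, no traveller visits $K_i$. It follows that $f_i(\xi)\le2\,\P[\omega_i+\xi\in E_{x_i}]$. Write $(N)_t=N(N-1)\cdots(N-t+1)$. The Mecke formula gives, for every integer $t\ge0$,
\begin{equation}\label{e:absorb}
\sum_{w_1,\dots,w_t}\nu_i(w_1)\cdots\nu_i(w_t)\,f_i\big(\textstyle\sum_l\delta_{w_l}\big)\le2\,\E\big[(|\omega_i|)_t\,1_{E_{x_i}}\big]\le2qL^{dt}.
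\end{equation}
In the last step, the event $\{|\omega_i|\le L^d\}$ contributes at most $L^{dt}\,\P[E]$ to the expectation. Its complement contributes at most $2^{-L^d}\E[(|\omega_i|)_t2^{|\omega_i|}]=2^{-L^d}(2\lambda)^te^\lambda\le e^{-L}L^{dt}$.

Now expand \eqref{e:product} according to the number $N$ of travellers, and bound the Poisson normalizing factor by $1$. Fix the $N$ itineraries and apply \eqref{e:travel}. The sum over the passages then factorizes over the boxes, and \eqref{e:absorb} bounds each factor. We obtain
\[
\P\Big[\bigcap_iE_{x_i}\Big]\le(2q)^m\sum_{N\ge0}\frac{\sigma^N}{N!},\qquad
\sigma=\sum_{h\ge2}\ \sum_{(i_1,\dots,i_h)}L^{dh}\prod_{l=1}^{h-1}\varepsilon_{i_l,i_{l+1}},
\]
where the inner sum is over itineraries. Since $\sum_{j\ne i}\varepsilon_{i,j}\le CL^{2-3d}$, we have $\sigma\le CmL^{2-d}\le m$. The bound is therefore at most $(2eq)^m$.
\end{proof}

\section{Deleting trajectories}\label{S:delete}

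In this section we show that short connections can be created by deleting few paths. Let $E$ be a nonempty decreasing set of finite configurations of paths in $\Gamma$. Let $T_E(\omega)$ be the least number of paths whose deletion from $\omega$ leaves a configuration in $E$.

\begin{lemma}\label{L:delete}
For all $s>0$ and $\theta>1$, we have $\E\big[\theta^{T_E(\omega^s)}\big]\le1/\P[\omega^{\theta s}\in E]$.
\end{lemma}

\begin{proof}
Adding a path increases $T=T_E$ by $0$ or $1$. So both $T(\omega)$ and $|\omega|-T(\omega)$ are increasing, and Harris's inequality gives
\[
\E\big[\theta^{T(\omega^s)}\big]\;\E\big[\theta^{|\omega^s|-T(\omega^s)}\big]\le\E\big[\theta^{|\omega^s|}\big].
\]
The law of $\omega^{\theta s}$ has density $\theta^{|\omega|}/\E[\theta^{|\omega^s|}]$ with respect to that of $\omega^s$. The inequality thus reads $\E[\theta^{T(\omega^s)}]\,\E[\theta^{-T(\omega^{\theta s})}]\le1$. Finally, $\theta^{-T}\ge1_E$.
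\end{proof}

Set $\rho=r^{12d}$. A \emph{batch} is a sequence of $n$ pairs $(x_i,y_i)$ of sites of $B_{4L}$ such that $|x_i-y_i|\le3r$ and $|x_i-x_1|\le\rho^2$ for all $i$. A configuration of paths \emph{opens} the batch if, for every $i$, the sites $x_i$ and $y_i$ are connected inside $B(x_i,5r)$ by a path avoiding the configuration.

\begin{lemma}\label{L:batch}
There is a constant $C_1$ such that the following holds with $k=\lceil C_1\log r\rceil$. Let $\mathcal D^s$ be the event that every batch can be opened by deleting at most $kn$ paths from $\omega^s$. Then $\P[(\mathcal D^s)^c]$ is negligible, uniformly in $s\in[v,v']$.
\end{lemma}

\begin{proof}
There are at most $|\Lambda|r^{Cn}$ batches. By Lemma~\ref{L:twopoint} and Harris's inequality, $\omega^{\bar v}$ opens a given one with probability at least $r^{-Cn}$. Apply Lemma~\ref{L:delete} with $\theta=\bar v/s\ge\bar v/v'$, then Markov's inequality and a union bound. For $C_1$ large, this gives
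\[
\P[(\mathcal D^s)^c]\le|\Lambda|\,r^{Cn}(\bar v/v')^{-kn}\le|\Lambda|e^{-n}.\qedhere
\]
\end{proof}

\section{Switching trajectories}\label{S:switch}

We next bound the probability that one path visits two distant sites, given the occupation field $\ell^s=(\ell^s_x)_{x\in\Lambda}$.

The \emph{loop erasure} of a path $\pi$ is defined by last exits. Let $t_0=0$ and $z_l=\pi(t_l)$. As long as $z_l\ne\pi^+$, let $t_{l+1}=1+\max\{t:\pi(t)=z_l\}$. Then $z_0,z_1,\dots$ is a self-avoiding path from $\pi^-$ to $\pi^+$. From time $t_l$ on, $\pi$ avoids $z_0,\dots,z_{l-1}$.

Suppose that a path $\pi'$ meets the loop erasure of $\pi$. Let $i$ be the least index such that $\pi'$ visits $z_i$, and let $t'$ be the time of its first visit there. Following Fomin \cite{Fomin}, we \emph{switch} the pair $(\pi,\pi')$ by exchanging the part of $\pi$ after time $t_i$ with the part of $\pi'$ after time $t'$. Both parts avoid $z_0,\dots,z_{i-1}$. So the new pair has the same $t_0,\dots,t_i$, the same $z_0,\dots,z_i$, and the same $i$ and $t'$. Switching is therefore an involution.

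For distinct $x,y\in\Lambda$, let $\Gamma_{x,y}$ be the set of paths in $\Gamma$ that visit $x$ and later $y$. For $w\in\Gamma_{x,y}$, let $\hat w$ be the loop erasure of the piece of $w$ between its first visit to $x$ and its last visit to $y$. Let $Z_{x,y}$ be the number of ordered pairs $(w,w')$ of distinct points of $\omega^s$ such that $w\in\Gamma_{x,y}$ and $w'$ meets $\hat w$.

\begin{lemma}\label{L:switch}
$\E[Z_{x,y}\mid\ell^s]\le\ell^s_x\,\ell^s_y$.
\end{lemma}

\begin{proof}
Let $w\in\Gamma_{x,y}$, and let $w'\in\Gamma$ meet $\hat w$. Write $w$ as a concatenation $\eta\,\pi\,\zeta$, where $\eta$ ends at the first visit to $x$ and $\zeta$ starts at the last visit to $y$. Switch $(\pi,w')$ to get $(\tilde\pi,\tilde w')$. Then $\tilde\pi$ starts at $x$ and $\tilde w'$ ends at $y$. Set $w_1=\eta\,\tilde\pi$ and $w_2=\tilde w'\zeta$. These paths belong to $\Gamma$, and they visit $x$ and $y$ respectively.

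The map $(w,w')\mapsto(w_1,w_2)$ is injective. Indeed, $\eta$ is the part of $w_1$ up to its first visit to $x$, and $\zeta$ is the part of $w_2$ from its last visit to $y$. Switching the remaining parts recovers $(\pi,w')$. The map preserves the starting points, the endpoints and the total length of the pair, so $\mu(w_1)\mu(w_2)=\mu(w)\mu(w')$ by \eqref{e:mu}. It also preserves the total number of visits to each site. Hence, for every function $F\ge0$ of the occupation field, two applications of the Mecke formula give
\[
\E[F(\ell^s)Z_{x,y}]\le\E\Big[F(\ell^s)\sum_{\substack{w_1,w_2\in\omega^s\\ \text{distinct}}}1\{x\in w_1,\ y\in w_2\}\Big]\le\E[F(\ell^s)\,\ell^s_x\ell^s_y].\qedhere
\]
\end{proof}

\begin{lemma}\label{L:share}
For $s\in[v,v']$ there is an event $\mathcal S^s$, determined by $\omega^s$, whose complement has negligible probability uniformly in $s$, and such that for all $x,y\in B_{4L}$ with $|x-y|\ge r$,
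\begin{equation}\label{e:share}
\P\big[\mathcal S^s\cap\{\text{some path of $\omega^s$ visits both $x$ and $y$}\}\,\big|\,\ell^s\big]\le|x-y|^{-1/4}.
\end{equation}
\end{lemma}

\begin{proof}
For such $x,y$ and $w\in\Gamma_{x,y}$, the path $\hat w$ has at least $|x-y|/4$ vertices in $\Lambda$. By \eqref{e:rw}, the number of paths of $\omega^s$ that meet $\hat w$ is Poisson with mean at least $2c_1|x-y|^{1/3}$, for some constant $c_1>0$. Let $\mathcal S^s$ be the event that
\begin{itemize}
\item $\ell^s_z\le n$ for all $z\in\Lambda$, and
\item for all such $x,y$ and all $w\in\omega^s$ in $\Gamma_{x,y}$, at least $c_1|x-y|^{1/3}$ other paths of $\omega^s$ meet $\hat w$.
\end{itemize}
The first condition fails with probability at most $C|\Lambda|e^{-cn}$. By the Mecke formula and $\mu(\Gamma_{x,y})\le\capa(\{x\})\le1$, the second fails with probability at most $C|\Lambda|^2e^{-cr^{1/3}}$. Both bounds are negligible.

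On the event in \eqref{e:share}, we have $Z_{x,y}+Z_{y,x}\ge c_1|x-y|^{1/3}$ and $\ell^s_x\ell^s_y\le n^2$. By Lemma~\ref{L:switch} and Markov's inequality, its conditional probability is at most $2n^2c_1^{-1}|x-y|^{-1/3}$. This suffices, since $n=r^{o(1)}$.
\end{proof}

\section{From gluing to strong percolation}\label{S:renorm}

This section derives Theorem~\ref{T:main} from an estimate at the single scale $L$. Call a site $z$ \emph{good} if
\begin{itemize}
\item[(G1)] $\V^{v'}\cap B(z,2L)$ contains a path of diameter at least $L$, and
\item[(G2)] any two paths of diameter at least $L$ in $\V^{v'}\cap B(z,3L)$ are connected in $\V^v\cap B(z,6L)$.
\end{itemize}
Otherwise $z$ is \emph{bad}. A \emph{good path} is a path of good sites.

\begin{proposition}[Gluing]\label{P:glue}
Under the assumptions of \S\ref{S:scales}, $\P[0\text{ is bad}\,]$ is negligible.
\end{proposition}

The proof is given in Section~\ref{S:glue}. To use the proposition we need a deterministic lemma. For an integer $R\ge1$, let $H(x,R)$ be the event that any two connected subsets of $B(x,3R)$ of diameter at least $R$ are joined by a good path in $B(x,5R)$.

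\begin{lemma}\label{L:chain}
\begin{itemize}
\item[a)] Let $Y$ be a connected subset of the lattice $R\Z^d$, and suppose that $H(y,R)$ holds for all $y\in Y$. Then any two connected subsets of $\Z^d$ that have diameter at least $2R$ and come within distance $R$ of $Y$ are joined by a good path in $\bigcup_{y\in Y}B(y,5R)$.
\item[b)] If $H(x,30R)$ fails, then $H(\cdot,R)$ fails at two sites of $R\Z^d\cap B(x,120R)$ that are more than $11R$ apart.
\end{itemize}
\end{lemma}

\begin{proof}
a) Applying $H(y,R)$ to $B(y,R)$ and $\partial B(y,2R)$ yields a good path $\pi_y\subset B(y,2R)$ of diameter at least $R$. If $y,y'$ are neighbors in $Y$, then $H(y,R)$ joins $\pi_y$ to $\pi_{y'}$. Each of the two given sets contains a path of diameter at least $R$ in $B(y,2R)$ for some $y\in Y$, and $H(y,R)$ joins this path to $\pi_y$.

b) Suppose not. Then all the failures in $R\Z^d\cap B(x,120R)$ lie in one box $B(y_0,11R)$. The set $Y$ of sites of $R\Z^d\cap B(x,120R)$ outside this box is connected in $R\Z^d$. A connected subset of $B(x,90R)$ of diameter at least $30R$ leaves $B(y_0,12R)$, so it comes within distance $R$ of $Y$. By a), $H(x,30R)$ holds.
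\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main} (assuming Proposition~\ref{P:glue})]
Assume ii), and let $v<v'<u$. Suppose that $\mathrm{Exist}(2^ir,v')$ and $\mathrm{Unique}(2^ir,v',v)$ hold for all $i\ge0$. The clusters supplied by consecutive existence events are then connected in $\V^v$, so $B_r$ is connected to infinity in $\V^v$. The probability in \eqref{e:disc} is therefore at most $C\sum_i\exp\{-(2^ir)^{1/5}\}=o(M^{-d})$, which proves i). Any positive exponent in place of $1/5$ would do here.

Now assume i), and let $0<v<v'<u$. Choose $\bar v\in(v',u)$, so that the assumptions of \S\ref{S:scales} hold. Set $R_h=2\cdot30^hL^{3d}$ for $h\ge0$. If $H(y,R_0)$ fails, then $B(y,5R_0)$ contains a bad site. So if $H(x,R_h)$ fails, iterating Lemma~\ref{L:chain}\,b) produces a binary tree of depth $h$, with a bad site attached to each of its $2^h$ leaves.

There are at most $C$ choices for the position of each vertex of the tree given its parent, and at most $CR_0^d$ choices for each bad site. This makes at most $(CL^{3d^2})^{2^h}$ possibilities in all. By induction, the bad sites below a vertex $y$ of scale $R_l$ lie in $B(y,5R_l)$. Hence two bad sites whose branches separate at scale $R_{l+1}$ are more than $R_l$ apart. For each bad site there are $2^l$ such partners, and $\sum_l2^l/R_l\le L^{-3d}$. Thus Lemma~\ref{L:decouple} applies, and for all $x$ and $h$,
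\begin{equation}\label{e:cascade}
\P[H(x,R_h)^c]\le\Big(CL^{3d^2}\big(\P[0\text{ is bad}]+e^{-L}\big)\Big)^{2^h}\le e^{-2^h}.
\end{equation}
The last inequality holds for large $r$ by Proposition~\ref{P:glue}. We fix such an $r$, and allow constants to depend on it for the rest of this proof.

Let $N\ge20R_0$, and choose $h$ with $R_h\le N/20<R_{h+1}$. Since $30<2^5$, \eqref{e:cascade} shows that with probability at least $1-Ce^{-N^{1/5}}$, the event $H(y,R_h)$ holds for all $y\in R_h\Z^d\cap B_N$. Assume that this occurs. By Lemma~\ref{L:chain}\,a), any two connected subsets of $B_N$ of diameter at least $N/10$ are joined by a good path $z_0,\dots,z_t$ in $B_{5N/4}$. Let $\pi_i$ be a path given by (G1) at $z_i$. By (G2), all the $\pi_i$ lie in one cluster of $\V^v\cap B_{2N}$.

Apply this first to two clusters of $\V^{v'}\cap B_N$ of diameter at least $N/10$. They contain paths of diameter at least $L$ in $B(z_0,L)$ and $B(z_t,L)$ respectively, and (G2) connects these to $\pi_0$ and $\pi_t$. So $\mathrm{Unique}(N,v',v)$ holds. Apply it next to $B_{N/10}$ and $\partial B_N$. Then $\V^v$ connects $B_{N/5}$ to $\partial B_{N/2}$, so $\mathrm{Exist}(N,v)$ holds.

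Since $v<v'$ were arbitrary levels in $(0,u)$, the existence bound holds at every level below $u$, and in particular at $v'$. Enlarging $C$ takes care of $N<20R_0$. This proves ii).
\end{proof}

\section{Gluing by deletion}\label{S:glue}

It remains to prove Proposition~\ref{P:glue}. We lower the level from $v'$ to $v$ in $n$ steps, and show that each step reduces the expected number of large clusters by a constant factor.

Let $A$ be the event that $B(x,r)\lr{\V^{v'}}\partial B(x,2L)$ for all $x\in B_{4L}$. By \eqref{e:hyp}, monotonicity and a union bound, $\P[A^c]$ is negligible. Let $\mathscr C$ be the set of clusters of $\V^{v'}\cap\Lambda$ of diameter at least $L$. On $A$, the origin satisfies (G1), and
\begin{equation}\label{e:dense}
\text{every site of $B_{4L}$ is within distance $r$ of a member of $\mathscr C$.}
\end{equation}
For $0\le j\le n$, set
\[
u_j=v'-\frac jn(v'-v),\qquad\Lambda_j=B_{4L-j\lfloor L/n\rfloor}.
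\]
Let $\mathscr U_j$ be the set of clusters of $\V^{u_j}\cap\Lambda$ that contain a member of $\mathscr C$ meeting $\Lambda_j$. Since $u_n=v$ and $\Lambda_n\supset B_{3L}$, the origin satisfies (G2) if $|\mathscr U_n|\le1$.

For $j<n$, let $\mathscr U_j'\subset\mathscr U_j$ consist of the clusters that contain a member of $\mathscr C$ meeting the smaller box $\Lambda_{j+1}$. Call $\mathcal C\in\mathscr U_j'$ \emph{isolated} if it is connected in $\V^{u_{j+1}}\cap\Lambda$ to no other element of $\mathscr U_j$. Let $\mathcal F_j$ be the $\sigma$-algebra generated by $\ell^{u_j}$ and by the paths with labels in $(u_j,v']$. Then $A$, $\mathscr C$, $\mathscr U_j$ and $\mathscr U'_j$ are $\mathcal F_j$-measurable. Finally, let $\mathcal G_j=\mathcal D^{u_j}\cap\mathcal S^{u_j}$ be the intersection of the events from Lemmas~\ref{L:batch} and~\ref{L:share}.

\begin{lemma}\label{L:merge}
Let $0\le j<n$. On $A\cap\{|\mathscr U_j'|\ge2\}$, every $\mathcal C\in\mathscr U_j'$ satisfies
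\[
\P\big[\mathcal G_j\cap\{\mathcal C\text{ is isolated}\}\,\big|\,\mathcal F_j\big]\le1/2 .
\]
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{P:glue} (assuming Lemma~\ref{L:merge})]
Let $I_j$ be the number of isolated elements of $\mathscr U_j'$. Every element of $\mathscr U_{j+1}$ contains an element of $\mathscr U_j'$. Unless the latter is isolated, it contains a second element of $\mathscr U_j$. Hence
\[
|\mathscr U_{j+1}|\le|\mathscr U_j'|\le|\mathscr U_j|\qquad\text{and}\qquad 2|\mathscr U_{j+1}|\le|\mathscr U_j|+I_j .
\]
Let $U_j=|\mathscr U_j|$ on $A\cap\{|\mathscr U_j|\ge2\}$, and $U_j=0$ otherwise. Then $U_{j+1}$ vanishes outside $A\cap\{|\mathscr U_j'|\ge2\}$, so Lemma~\ref{L:merge} gives
\[
\E[U_{j+1}]\le\tfrac34\,\E[U_j]+|\Lambda|\,\P[\mathcal G_j^c].
\]
Iterating, we get $\E[U_n]\le(3/4)^n|\Lambda|+4|\Lambda|\max_j\P[\mathcal G_j^c]$, which is negligible. The proposition follows, since $\P[0\text{ is bad}]\le\P[A^c]+\E[U_n]$.
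\end{proof}

\begin{proof}[Proof of Lemma~\ref{L:merge}]
We condition on $\mathcal F_j$ throughout. With $k$ as in Lemma~\ref{L:batch}, set
\[
p=\frac{v'-v}{nv'},\qquad m=\lceil2p^{-k}\rceil .
\]
Then $\log m=O(\log r\,\log\log r)$. Since $\beta>1$, this means that $m=L^{o(1)}$.

\medskip\noindent\emph{Step 1: finding $m$ batches of contacts.}
Let $S$ be the union of the members of $\mathscr C$ contained in $\mathcal C$, and let $S'$ be the union of the other members. A \emph{contact} is a pair $(x,y)\in S\times S'$ with $|x-y|\le3r$. If the two sites of a contact inside $\Lambda_j$ are connected in $\V^{u_{j+1}}\cap\Lambda$, then $\mathcal C$ is not isolated.

Suppose that a connected set $\Sigma\subset B_{4L}$ meets both $S$ and $S'$. By \eqref{e:dense}, the $r$-neighborhoods of $S$ and $S'$ cover $\Sigma$. So $\Sigma$ contains two equal or adjacent sites, one in each neighborhood. Hence there is a contact $(x,y)$ with $x$ within distance $r$ of $\Sigma$.

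Since $|\mathscr U_j'|\ge2$, this applies to $\Sigma=\Lambda_{j+1}$, and gives a contact $(x_0,y_0)$. It also applies to any sphere $\partial B(x,t)\subset B_{4L}$, where $(x,y)$ is a contact and $t\in[3r,L/2]$ is an integer. Indeed, such a sphere is connected, and it meets the members of $\mathscr C$ containing $x$ and $y$, because these have diameter at least $L$.

For $1\le a\le m$, use the sphere $\partial B(x_0,a\lfloor\sqrt L\rfloor)$ to find a contact $(x_a,y_a)$. Then, for $1\le i\le n$, use the sphere $\partial B(x_a,i\rho)$ to find a contact $(x_{a,i},y_{a,i})$. All choices are made by a fixed rule, so they are $\mathcal F_j$-measurable. Let $Q_{a,i}=B(x_{a,i},5r)$. Since $m\sqrt L+n\rho=o(L/n)$, all these spheres and boxes lie in $\Lambda_j$. For each $a$, the pairs $(x_{a,i},y_{a,i})_{i\le n}$ form a batch. Two boxes of the same batch are at distance at least $\rho/2$, and two boxes of different batches are at distance at least $\sqrt L/2$.

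\medskip\noindent\emph{Step 2: the boxes are met by different paths.}
The paths with labels above $u_j$ are independent of $\omega^{u_j}$. So \eqref{e:share}, with $s=u_j$, remains valid conditionally on $\mathcal F_j$. By a union bound over pairs of sites, the probability that $\mathcal G_j$ holds and some path of $\omega^{u_j}$ meets boxes of two different batches is at most
\[
(mn)^2(11r)^{2d}(\sqrt L/2)^{-1/4}=o(1).
\]
Call a batch \emph{clean} if no path of $\omega^{u_j}$ meets two of its boxes. For each $a$, the probability that $\mathcal G_j$ holds and batch $a$ is not clean is at most
\[
n^2(11r)^{2d}(\rho/2)^{-1/4}=o(1).
\]
Apply Markov's inequality to the number of batches that are not clean. We conclude that on $\mathcal G_j$, outside an event of probability $o(1)$,
\begin{equation}\label{e:clean}
\text{no path meets boxes of two different batches, and at least $m/2$ batches are clean.}
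\end{equation}

\medskip\noindent\emph{Step 3: deleting paths.}
Condition in addition on $\omega^{u_j}$, and suppose that $\mathcal G_j$ and \eqref{e:clean} hold. Consider a clean batch $a$. Since $\mathcal D^{u_j}$ holds, it is opened by deleting some set of at most $kn$ paths. Each of these paths meets at most one of the $n$ boxes of the batch. So some box $Q_{a,i}$ is met by at most $k$ of them; call this set of paths $\Delta_a$. Deleting $\Delta_a$ alone connects $x_{a,i}$ to $y_{a,i}$ inside $Q_{a,i}$. By \eqref{e:clean}, the sets $\Delta_a$ are disjoint.

Under our conditioning, the labels of the paths of $\omega^{u_j}$ are independent and uniform on $(0,u_j]$. Each path is therefore absent from $\omega^{u_{j+1}}$ with probability at least $p$, independently of the others. If $\mathcal C$ is isolated, then none of the sets $\Delta_a$ is entirely absent. This has probability at most $(1-p^k)^{m/2}\le e^{-1}$. Adding the error from Step 2 gives the bound $e^{-1}+o(1)\le1/2$.
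\end{proof}

\begin{thebibliography}{99}

\bibitem{AP} C.~Alves and S.~Popov. Conditional decoupling of random interlacements. \emph{ALEA Lat. Am. J. Probab. Math. Stat.}, 15(2):1027--1063, 2018.

\bibitem{BT} I.~Benjamini and V.~Tassion. Homogenization via sprinkling. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.}, 53(2):997--1005, 2017.

\bibitem{Cerf} R.~Cerf. A lower bound on the two-arms exponent for critical percolation on the lattice. \emph{Ann. Probab.}, 43(5):2458--2480, 2015.

\bibitem{CMT} D.~Contreras, S.~Martineau, and V.~Tassion. Supercritical percolation on graphs of polynomial growth. arXiv:2107.06326, 2021.

\bibitem{DPR} A.~Drewitz, A.~Pr\'evost, and P.-F. Rodriguez. Geometry of Gaussian free field sign clusters and random interlacements. arXiv:1811.05970, 2018.

\bibitem{DRS} A.~Drewitz, B.~R\'ath, and A.~Sapozhnikov. Local percolative properties of the vacant set of random interlacements with small intensity. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.}, 50(4):1165--1197, 2014.

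\bibitem{DGRS} H.~Duminil-Copin, S.~Goswami, P.-F. Rodriguez, and F.~Severo. Equality of critical parameters for percolation of Gaussian free field level sets. \emph{Duke Math. J.}, 172(5):839--913, 2023.

\bibitem{DGRST} H.~Duminil-Copin, S.~Goswami, P.-F. Rodriguez, F.~Severo, and A.~Teixeira. A characterization of strong percolation via disconnection. arXiv:2308.07920, 2023.

\bibitem{Sharp} H.~Duminil-Copin, S.~Goswami, P.-F. Rodriguez, F.~Severo, and A.~Teixeira. Phase transition for the vacant set of random walk and random interlacements. Preprint, 2023.

\bibitem{Fomin} S.~Fomin. Loop-erased walks and total positivity. \emph{Trans. Amer. Math. Soc.}, 353(9):3563--3583, 2001.

\bibitem{GRS} S.~Goswami, P.-F. Rodriguez, and Y.~Shulzhenko. Strong local uniqueness for the vacant set of random interlacements. arXiv:2503.14497, 2025.

\bibitem{GP} G.~R. Grimmett and M.~S.~T. Piza. Decay of correlations in random-cluster models. \emph{Comm. Math. Phys.}, 189(2):465--480, 1997.

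\bibitem{LP} G.~Last and M.~Penrose. \emph{Lectures on the Poisson Process}. Cambridge University Press, 2017.

\bibitem{LL} G.~F. Lawler and V.~Limic. \emph{Random Walk: A Modern Introduction}. Cambridge University Press, 2010.

\bibitem{PT} S.~Popov and A.~Teixeira. Soft local times and decoupling of random interlacements. \emph{J. Eur. Math. Soc.}, 17(10):2545--2593, 2015.

\bibitem{Rath} B.~R\'ath. A short proof of the phase transition for the vacant set of random interlacements. \emph{Electron. Commun. Probab.}, 20:1--11, 2015.

\bibitem{Szn10} A.-S. Sznitman. Vacant set of random interlacements and percolation. \emph{Ann. of Math. (2)}, 171(3):2039--2087, 2010.

\bibitem{Szn12} A.-S. Sznitman. Decoupling inequalities and interlacement percolation on $G\times\mathbb Z$. \emph{Invent. Math.}, 187(3):645--706, 2012.

\bibitem{Tei11} A.~Teixeira. On the size of a finite vacant cluster of random interlacements with small intensity. \emph{Probab. Theory Related Fields}, 150(3):529--574, 2011.

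\end{thebibliography}

\end{document}
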